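\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\newcommand\mm{\mathfrak m}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\rr{\mathfrak r}
\newcommand\A{\mathbb A}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\BB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\OO{\mathcal O}
\newcommand\ZZ{\mathcal Z}
\newcommand\ab{\mathrm{ab}}
\newcommand\perf{\mathrm{perf}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\dv{\operatorname{div}}
\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}

\begin{document}

\title[Bost-Connes systems of arithmetic schemes]
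{Bost-Connes systems and $L$-functions of arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With an integral normal separated scheme $X$ of finite type over $\Z$ we associate a C$^*$-dynamical system with partition function $\zeta_X$. It has phase transitions at $\beta=1,\dots,\dim X$, and its extremal KMS$_\beta$-states for $0<\beta\le\dim X$ are of type III$_1$ in characteristic zero and of type III$_0$ otherwise. We then solve a problem of Cornelissen and Marcolli by extending their anabelian theorems to all dimensions $\ge2$. The scheme $X$ is determined by the system together with its dagger subalgebra. It is also determined by the group of abelian characters of its function field together with their $L$-functions. In positive characteristic both statements hold up to perfection, which is optimal.
\end{abstract}


\maketitle

\section*{Introduction}

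A number field is determined neither by its zeta function nor by the Galois group of its maximal abelian extension. The system of Bost and Connes~\cite{BC} combines the two, as partition function and as group of symmetries. It has been extended to number fields~\cite{HP,LLN} and to function fields~\cite{Ja,CoM,NR}. In 2010 Cornelissen and Marcolli~\cite{CM} announced that this combination does determine a number field, in two senses. Two fields are isomorphic if there is an isomorphism of their systems respecting certain non-selfadjoint ``dagger'' subalgebras, and also if there is an isomorphism between their groups of abelian characters preserving $L$-functions. Reconstruction from $L$-functions and from the underlying dynamics is now known for all global fields~\cite{Cor,CdS,CLMS}, and Kubota and Takeishi~\cite{KT} showed that for number fields the C$^*$-algebra alone suffices. In the introduction to~\cite{CM} Cornelissen and Marcolli asked for analogues of their theorems for schemes of higher dimension. We know of no earlier result on this problem. Pop's reconstruction of finitely generated fields~\cite{Pop} starts from the absolute Galois group. The one-dimensional method of finding the multiplicative group in the kernel of the Artin map is not available, since in general that map is defined on zero-cycles. In this paper we solve the problem for all normal schemes.

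\smallskip

In Section~\ref{ssystem} we define a system $(A_X,\sigma)$ and classify its KMS$_\beta$-states for $\beta>0$. The guiding idea is due to Neshveyev and Rustad~\cite{NR}: work with all abelian extensions at once, allow primes to be removed, and reduce every question to a finite unramified extension, where the Chebotarev theorem applies. In higher dimensions one has to remove closed subschemes. Each of them has its own critical temperature, and this produces a phase transition at every integer up to $\dim X$. In Section~\ref{stype} the same reduction gives the types of the states.

\smallskip

In Section~\ref{smain} we formulate the main result, Theorem~\ref{tmain}. It says that a dagger isomorphism of systems, or an isomorphism of character groups preserving $L$-functions, exists only when the schemes are isomorphic, up to perfection in positive characteristic. We do not address the question whether the dagger condition can be dropped, as it can for number fields.

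The proof is completed in the next two sections. In Section~\ref{scurves} we show that the hypotheses give a homeomorphism of the schemes which is algebraic on every curve over a finite field. In Section~\ref{sfamilies} we let the curve move in a family and deduce that the homeomorphism itself is algebraic. The general principle of testing on curves is familiar from the work of Voevodsky~\cite{Voe} and Wiesend~\cite{Wie}.

\smallskip

On a curve we control only the characters of order prime to the characteristic, and only after a finite set of primes has been removed. The one-dimensional theorems quoted above therefore do not apply. The version we need is proved in the Appendix. It is modelled on a lemma of Uchida~\cite{Uch} and on its prime-to-$p$ form due to Sa\"idi and Tamagawa~\cite{ST}.

\bigskip

\section{Systems associated with arithmetic schemes}\label{ssystem}

By an arithmetic scheme we mean an integral normal separated scheme $X$ of finite type over~$\Z$, of Krull dimension $d\ge1$. Let $K$ be its function field, $|X|$ the set of closed points, and $N(x)$ the cardinality of the residue field $k(x)$ of $x\in|X|$. The dimension of a point is that of its closure.

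Denote by $\hat G_K$ the group of continuous characters of $\Gal(K^\ab/K)$. For $\chi\in\hat G_K$ let $U_\chi\subset X$ be the largest open set such that $\chi$ factors through $\pi_1(U_\chi)$. We say that $\chi$ is unramified at the points of $U_\chi$. For $x\in|X|$ let $\chi(x)$ be the value of $\chi$ at the Frobenius element of $x$ if $x\in U_\chi$, and put $\chi(x)=0$ otherwise. Define
$$
L_X(\chi,s)=\prod_{x\in|X|}(1-\chi(x)N(x)^{-s})^{-1}.
$$

We will use two results from~\cite{Se}. The first is that for a scheme $W$ of finite type over $\Z$ and $\beta>0$ the product $\zeta_W(\beta)=\prod_{x\in|W|}(1-N(x)^{-\beta})^{-1}$ is finite if and only if $\dim W<\beta$. The second is the Chebotarev theorem, in the following form.

\begin{theorem}
Let $U\subset X$ be a nonempty open set and $V\to U$ a connected finite \'etale Galois cover. For every conjugacy class of the Galois group, the sum of $N(x)^{-d}$ over the points $x\in|U|$ with this Frobenius class is infinite. In particular, these points are Zariski dense.
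\end{theorem}

Thus a character is determined by its values on any nonempty open set.

\smallskip

Let $\ZZ$ be the monoid of effective zero-cycles, that is, the free abelian monoid on $|X|$. For $W\subset X$ let $\ZZ(W)$ consist of the cycles supported in $W$. Extend $N$ multiplicatively to $\ZZ$. For $\chi\in\hat G_K$ and a nonempty open set $U\subset U_\chi$, define the Dirichlet character $\chi_U$ to be the completely multiplicative function on $\ZZ$ that equals $\chi(x)$ at $x\in|U|$ and vanishes at the other closed points. For trivial $\chi$ we write $1_U$.

Let $A_X$ be the C$^*$-algebra on $\ell^2(\ZZ)$ generated by the operators of multiplication by Dirichlet characters and by the isometries $\mu_a\colon\delta_z\mapsto\delta_{a+z}$, $a\in\ZZ$. We have $\chi_U\mu_a=\chi_U(a)\mu_a\chi_U$, and $\mu_a^*$ commutes with $\mu_b$ when $a$ and $b$ have disjoint supports. Hence the elements $\mu_a\chi_U\mu_b^*$ span a dense $*$-subalgebra. The dynamics is given by
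$$
\sigma_t(\mu_a)=N(a)^{it}\mu_a,\qquad\sigma_t(\chi_U)=\chi_U.
$$
For the spectrum of a ring of integers, or a complete curve, this is the system of~\cite{HP} or~\cite{NR} in one of its low temperature representations.

The elements $\mu_a\chi_U\mu_a^*$ span a dense subspace of a commutative C$^*$-algebra $C(Y)\subset\ell^\infty(\ZZ)$. The compact space $Y$ contains $\ZZ$ as a dense subset. Translation by $a$ extends to a homeomorphism $y\mapsto a+y$ of $Y$ onto the clopen set with characteristic function $\mu_a\mu_a^*$. The multiplicity of a cycle at $x$ extends to a continuous function $v_x\colon Y\to\Z_+\cup\{\infty\}$. Let $\Omega\subset Y$ be the set where all $v_x$ vanish.

Call a set $\Lambda\subset X$ admissible if it is stable under specialization, contains $|X|$ and does not contain the generic point. Let $K_\Lambda$ be the maximal abelian extension of $K$ unramified at all points outside~$\Lambda$.

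\begin{lemma}
The points of $\Omega$ correspond to the pairs $y=(\Lambda,g)$, with $\Lambda$ admissible and $g\in\Gal(K_\Lambda/K)$, by the rule
$$
\chi_U(y)=\begin{cases}\chi(g),&\text{if}\ \ X\setminus U\subset\Lambda,\\0,&\text{otherwise}.\end{cases}
$$
For every $y\in\Omega$ there is an endomorphism $\alpha_y$ of $A_X$ such that $\alpha_y(\mu_a\chi_U\mu_b^*)=\chi_U(y)\mu_a\chi_U\mu_b^*$.
\end{lemma}

\bp A point $y\in\Omega$ is determined by the numbers $\chi_U(y)$. The class of proper closed sets~$W$ with $1_{X\setminus W}(y)=1$ contains the finite ones and is stable under finite unions and passage to closed subsets. It therefore consists of the closed subsets of an admissible set $\Lambda$. If $X\setminus U\not\subset\Lambda$, then $\chi_U(y)=0$. If $X\setminus U\subset\Lambda$, then $\chi_U(y)$ is independent of $U$ and multiplicative in $\chi$, which defines~$g$.

Conversely, take a pair $(\Lambda,g)$, a finite set $F\subset|X|$ and finitely many Dirichlet characters $\chi_{i,U_i}$. Let $I$ be the set of $i$ with $X\setminus U_i\subset\Lambda$, and put $W=F\cup\bigcup_{i\in I}(X\setminus U_i)$. For every $i\notin I$ choose a closed point outside $U_i\cup W$. By the Chebotarev theorem we can add to the sum of these points one more point outside $W$ and get a cycle $z$ with $\chi_i(z)=\chi_i(g)$ for $i\in I$. Hence there are cycles $z_n$, eventually disjoint from any finite set, that converge to a point $y\in\Omega$ with the required values. The norm limit $\alpha_y(T)=\lim_n\mu_{z_n}^*T\mu_{z_n}$ then exists and is given by the stated formula, which shows that it is multiplicative.
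\ep

For the largest $\Lambda$ we get an action of $\Gal(K^\ab/K)$ on $(A_X,\sigma)$ by automorphisms.

Fix $\beta>0$. For a finite set $F\subset|X|$ consider the state whose density matrix is supported on $\ell^2(\ZZ(F))$ and is proportional there to $N^{-\beta}$. For $a,b\in\ZZ(F)$ its value at $\mu_a\chi_U\mu_b^*$ is $\delta_{a,b}N(a)^{-\beta}$ times
\begin{equation}\label{eprod}
\prod_{x\in F}\frac{1-N(x)^{-\beta}}{1-\chi_U(x)N(x)^{-\beta}}.
\end{equation}
Let $F$ increase to $|X|$. For $\beta>d$ the product has a nonzero limit. For trivial $\chi$ it tends to $\zeta_{X\setminus U}(\beta)^{-1}$. For nontrivial $\chi$ and $\beta\le d$ it tends to zero by the Chebotarev theorem, and this is already true for the factors with $x\in U$. So the states converge to a state $\varphi_\beta$. It is a KMS$_\beta$-state, since the state defined by $F$ satisfies the KMS identity whenever one of the two elements is a Dirichlet character, $\mu_x$ or $\mu_x^*$ with $x\in F$.

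\begin{theorem}\label{tphase}
For $\beta>0$ the extremal KMS$_\beta$-states of $(A_X,\sigma)$ are the states $\varphi_\beta\circ\alpha_y$, $y=(\Lambda,g)\in\Omega$. Furthermore:
\enu{i} for $\beta>d$ they are pairwise different, of type I$_\infty$, and have partition function $\zeta_X(\beta)$;
\enu{ii} for $\beta\le d$ two of them coincide if and only if the corresponding sets $\Lambda$ have the same points of dimension $<\beta$; in particular, for $\beta\le1$ there is only one KMS$_\beta$-state.
\end{theorem}

\bp Let $\varphi$ be a KMS$_\beta$-state and $\nu$ the measure it defines on $Y$. Then $\nu(a+B)=N(a)^{-\beta}\nu(B)$ for Borel sets $B$, so every $v_x$ is finite almost everywhere. The characteristic functions $P_j$ of the sets $\{v_x=j\}$ lie in the centralizer of $\varphi$, whence $\varphi(T)=\sum_j\varphi(P_jTP_j)$. It follows that
$$
\varphi(\mu_a\chi_U\mu_b^*)=\delta_{a,b}N(a)^{-\beta}\varphi(\chi_U).
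$$
For $x\in|U|$ we have $\chi_{U\setminus\{x\}}=\chi_U-\chi(x)\mu_x\chi_U\mu_x^*$. Removing a finite set $F\subset|U|$ therefore gives
\begin{equation}\label{eremove}
\varphi(\chi_{U\setminus F})=\varphi(\chi_U)\prod_{x\in F}(1-\chi(x)N(x)^{-\beta}).
\end{equation}

Assume $\beta>d$. By \eqref{eremove} we have $\nu(\Omega)=\zeta_X(\beta)^{-1}$, so the disjoint sets $a+\Omega$ have total measure one. Hence $\varphi=\int_\Omega\varphi_\beta\circ\alpha_y\,dm(y)$, with $m=\zeta_X(\beta)\nu|_\Omega$. A measure $m$ with this property is unique, because $\varphi_\beta(\chi_U)\ne0$ and the Dirichlet characters span a dense subspace of $C(\Omega)$. The representation $\alpha_y$ on $\ell^2(\ZZ)$ is irreducible, as already the isometries $\mu_a$ act irreducibly, and $\varphi_\beta\circ\alpha_y$ is its Gibbs state for the Hamiltonian $\log N$. This proves (i).

Assume $\beta\le d$. Since $|\chi_{U\setminus F}|\le1_{X\setminus F}$, formula \eqref{eremove} bounds $|\varphi(\chi_U)|$ by the modulus of~\eqref{eprod}; this is the estimate used in~\cite{LLN,NR}. Thus $\varphi(\chi_U)=0$ for nontrivial $\chi$. For a proper closed set $W$ let $O_W\subset Y$ be the union of the disjoint clopen sets with characteristic functions $\mu_a1_{X\setminus W}\mu_a^*$, $a\in\ZZ(W)$. On $\ZZ$ such a set is defined by the condition $z|_W=a$. Hence
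$$
O_{W\cup W'}=O_W\cap O_{W'}\quad\text{and}\quad\nu(O_W)=\sum_{a\in\ZZ(W)}N(a)^{-\beta}\varphi(1_{X\setminus W}).
$$
In particular, $\nu(O_W)=1$ if $W$ is finite, and $\nu(O_W)=\varphi(1_{X\setminus W})=0$ if $\dim W\ge\beta$. There are only countably many closed sets. So for almost every $y$ the union $\Lambda(y)$ of the sets $W$ with $y\in O_W$ is admissible and consists of points of dimension $<\beta$, and
$$
\varphi(1_{X\setminus W})=\zeta_W(\beta)^{-1}\,\nu\{y\mid W\subset\Lambda(y)\}.
$$
This means that $\varphi=\int\varphi_\beta\circ\alpha_{(\Lambda(y),e)}\,d\nu(y)$. The same formula shows that a mixture of the states $\varphi_\beta\circ\alpha_{(\Lambda,e)}$, with $\Lambda$ consisting of points of dimension $<\beta$, determines the probabilities of the events $W\subset\Lambda$, and hence the mixing measure. This proves (ii).
\ep

\bigskip

\section{Types of the high temperature states}\label{stype}

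\begin{theorem}
Let $0<\beta\le d$ and let $\varphi$ be an extremal KMS$_\beta$-state. Then $\pi_\varphi(A_X)''$ is an injective factor. It is of type III$_1$ if $K$ has characteristic zero, and of type III$_0$ otherwise.
\end{theorem}

We follow the computation in~\cite[Section~2]{NR}, using three facts about ratio sets from the appendix to that paper. The ratio set of an ergodic relation does not change under restriction to a set of positive measure. For an increasing generating sequence of invariant $\sigma$-algebras with respect to which the Radon-Nikodym cocycle is measurable, the nonzero part of the ratio set is the intersection of those of the quotients. Finally, consider independent variables $v_x$ with $\nu(v_x\ge j)=N(x)^{-\beta j}$, and a relation that allows all finite changes of the coordinates indexed by a set $Q$. Then $\lambda>0$ belongs to the ratio set if for every $\varepsilon>0$ there are disjoint pairs $\{x_i,x_i'\}\subset Q$ such that
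\begin{equation}\label{epairs}
\big|(N(x_i)/N(x'_i))^{\beta}-\lambda\big|<\varepsilon\quad\text{and}\quad\sum_iN(x_i)^{-\beta}=\infty.
\end{equation}

\bp Write $\varphi=\varphi_\beta\circ\alpha_{(\Lambda,e)}$, with all points of $\Lambda$ of dimension $<\beta$, and let $\nu$ be the corresponding measure. Since the $v_x$ are finite almost everywhere, the partial action of the group of zero-cycles is essentially free, and $M=\pi_\varphi(A_X)''$ is the von Neumann algebra of the orbit relation. It is injective because the group is abelian, and it is a factor because $\varphi$ is extremal.

For a finite subextension $L$ of $K_\Lambda/K$ let $\BB_L$ be the invariant $\sigma$-algebra generated by the $\chi_V$, where $\chi$ runs over the characters of $\Gal(L/K)$. If $X\setminus V\not\subset\Lambda$, then $1_V=0$ almost everywhere, so the $\BB_L$ together generate the whole $\sigma$-algebra. If $X\setminus V\subset\Lambda$, then $\nu(O_{X\setminus V})=1$, so $1_V$ is almost everywhere a function of the $v_x$.

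Choose $U$ such that $L$ is unramified over $U$ and $X\setminus U\subset\Lambda$. On the set $\{1_U=1\}$, which has positive measure, $\BB_L$ is generated by the $v_x$, $x\in|U|$, and by the $\Gal(L/K)$-valued function $g$ defined by $\chi(g(y))=\chi_U(y)$. As $\varphi(\mu_a\chi_U\mu_a^*)=0$ for $\chi\ne1$, the function $g$ is uniformly distributed and independent of the $v_x$. Restricting further to $\{g=e\}$, we get the product space $\Z_+^{|U|}$, where two points are equivalent if they differ by a cycle with trivial Artin symbol in $\Gal(L/K)$. We can thus apply \eqref{epairs} to the set $Q$ of points of $U$ that split completely in $L$.

Suppose the characteristic is zero, and fix $\delta>0$. Apply the Lang-Weil estimate~\cite{LW} to the fibers of the cover of $U$ over the degree one primes of the constant field of $L$. Together with the prime ideal theorem it shows that, for some $c>0$ and all large $t$, at least $ct^d/\log t$ points of $Q$ have norm in $[t,(1+\delta)t]$. Given $r>1$ and a small $\delta$, pair such points for $t=r^{2j}$ with those for $t=r^{2j+1}$. Since $\sum_jr^{2j(d-\beta)}/j=\infty$, the ratio set contains $r^{-\beta}$. This holds for every $r$ and $L$, so $M$ is of type III$_1$.

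In positive characteristic let $\F_q$ be the constant field of $L$. The norm of a cycle with trivial Artin symbol is a power of $q$. By the Lang-Weil estimate at least $cq^{jd}/j$ points of $Q$ have norm $q^j$ for large $j$. Pairing $2j$ with $2j+1$, we see that the quotient defined by $\BB_L$ is of type III$_{q^{-\beta}}$. The field $K_\Lambda$ contains all constant extensions, so the nonzero part of the ratio set of $M$ is $\{1\}$. But $M$ has a normal conditional expectation onto the type III subfactor defined by $\BB_K$. By \cite[Proposition~10.21]{Stra} it is of type III, hence of type III$_0$.
\ep

\bigskip

\section{Isomorphisms of systems and of $L$-functions}\label{smain}

Following~\cite{CM}, define the dagger subalgebra $A_X^\dagger$ as the algebra generated by $C(Y)$ and the~$\mu_a$, without their adjoints. It consists of the finite sums $\sum_a\mu_af_a$, $f_a\in C(Y)$. In positive characteristic let $X^\perf$ be the perfection of $X$, that is, its projective limit along the Frobenius map. In characteristic zero put $X^\perf=X$. Objects attached to a second scheme $X'$ will carry a prime.

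\begin{theorem}\label{tmain}
Let $X$ and $X'$ be arithmetic schemes, with $\dim X\ge2$. The following conditions are equivalent:
\enu{i} the schemes $X^\perf$ and $X'^\perf$ are isomorphic;
\enu{ii} there is an isomorphism $(A_X,\sigma)\to(A_{X'},\sigma)$ mapping $A_X^\dagger$ onto $A_{X'}^\dagger$;
\enu{iii} there is a group isomorphism $\psi\colon\hat G_K\to\hat G_{K'}$ such that $L_{X'}(\psi\chi,s)=L_X(\chi,s)$ for all~$\chi$;
\enu{iv} there are a group isomorphism $\psi\colon\hat G_K\to\hat G_{K'}$ and a norm-preserving bijection $\Phi\colon|X|\to|X'|$ such that $(\psi\chi)(\Phi x)=\chi(x)$ for all $\chi$ and $x$.

\smallskip\noindent
Furthermore, every $\psi$ as in {\rm(iii)} is induced by an isomorphism $X^\perf\cong X'^\perf$.
\end{theorem}

Perfection does not change the topological space, the residue fields of closed points or the \'etale covers. Hence (i) implies the other conditions. In this section we show that each of (ii) and (iii) implies~(iv). Note that (iii) and (iv) give $\zeta_X=\zeta_{X'}$, and therefore $\dim X'=\dim X$.

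If $R$ is a local ring and $a$ lies in its maximal ideal, then $t^2-t=a$ defines an \'etale double cover of $\Spec R$, in every characteristic. We will use these covers to separate points from valuations.

\begin{lemma}\label{lquad}
Let $(R,\mm)$ be a local domain that is not a field, and $w$ a normalized discrete valuation of its fraction field with $R\not\subset\OO_w$. Then there is $a\in\mm$ such that the cover $t^2-t=a$ is ramified at~$w$.
\end{lemma}

\bp Every nonzero element of the fraction field is a ratio of elements of $\mm$, so some $b\in\mm$ has odd valuation. Take $u\in R$ with $w(u)<0$ and put $a=bu^{2j}$ for large $j$. Then $w(a)$ is negative and odd, and a root $t$ has valuation $w(a)/2$.
\ep

\begin{lemma}\label{ldiv}
Assume $d\ge2$ and let $x\in|X|$.
\enu{i} For every prime divisor $E\not\ni x$ there is a character unramified at $x$ and ramified along~$E$.
\enu{ii} For every closed point $y\ne x$, infinitely many prime divisors contain $y$ but not $x$.
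\end{lemma}

\bp As $X$ is separated, $\OO_x\subset\OO_\xi$ is possible only if $x$ lies in the closure of $\xi$. So (i) follows from Lemma~\ref{lquad}.

For the same reason, and by normality, some $u\in\OO_x$ has a pole along a prime divisor $E\ni y$. Since $\dim\OO_y=d\ge2$, infinitely many prime divisors contain $y$, and we may assume that one of them, say $D$, contains $x$. Multiplying a large power of $u$ by a nonzero element of $\OO_x$ that vanishes along $D$, we get $c_1\in\mm_x$ with a zero along $D$ and a pole along $E$. The elements $c_{j+1}=c_j(1+c_j)$ have the same properties. The function $1+c_j$ vanishes along a prime divisor $D_j\ni y$, since otherwise $(1+c_j)^{-1}\in\mm_y$ and $c_j/(1+c_j)$ would be a unit at $y$. We have $x\notin D_j$, and the $D_j$ are distinct because $c_i$ vanishes along $D_j$ for $i>j$.
\ep

\bp[Proof of Theorem~\ref{tmain}, {\rm(iii)}$\Rightarrow${\rm(iv)}]
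Use $\psi$ to identify the two abelianized Galois groups with one compact group $G$. Let $I_x\subset G$ be the annihilator of the group $\Xi_x$ of characters unramified at~$x$. The function $\chi\mapsto\chi(x)$ is the Fourier transform of the invariant probability measure $m_x$ on a coset of~$I_x$.

For different closed points $x$ and $y$ of the same scheme the groups $I_x$ and $I_y$ are not commensurable. Indeed, otherwise $\Xi_x\cap\Xi_y$ would have finite index in $\Xi_x$. Then only finitely many prime divisors through $y$ could be ramification divisors of elements of $\Xi_x$, contrary to Lemma~\ref{ldiv}.

Comparing the coefficients of the logarithms of the $L$-functions, we see that for every $n$ the finite sum $\sum_{N(x)^j=n}m_x^{*j}/j$ is the same for $X$ and $X'$. Assume by induction that we have a norm-preserving bijection $\Phi$ between the points of norm $<n$, with $m_{\Phi x}=m_x$. Then
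$$
\sum_{N(x)=n}m_x=\sum_{N(x')=n}m_{x'}.
$$
Invariant measures on cosets of incommensurable closed subgroups are mutually singular. So this equality holds separately for every commensurability class, and each class contributes at most one term to each side. This extends $\Phi$ to the points of norm $n$. We get (iv), with the same~$\psi$.
\ep

To deal with condition (ii) we need to recognize characters inside $C(Y)$.

\begin{lemma}\label{lmult}
Assume $f\in C(Y)$ takes finitely many values, is completely multiplicative on $\ZZ$, and does not vanish at every closed point. Then there is $\chi\in\hat G_K$ such that $f(x)\in\{0,\chi(x)\}$ for all $x\in|X|$, and $f(x)=\chi(x)$ on a nonempty open set.
\end{lemma}

\bp Being locally constant, $f$ is a function of finitely many elements $\mu_{a_i}\chi_{i,U_i}\mu_{a_i}^*$. Let $U$ be the intersection of the $U_i$ with the supports of the $a_i$ removed. Take $x$ with $f(x)\ne0$, and let $j$ exceed all multiplicities of the $a_i$. For $z\in\ZZ(U\cup\{x\})$ the value of the $i$-th element at $jx+z$ is zero if $x\notin U_i$, and is a constant multiple of $\chi_i(z)$ otherwise. Since $f(jx+z)=f(x)^jf(z)$, the restriction of $f$ to $\ZZ(U\cup\{x\})$ factors through the map $z\mapsto(\chi_i(z))_{i\colon x\in U_i}$, whose image is a finite group. Hence this restriction is given by a product $\chi$ of characters unramified on $U\cup\{x\}$. The character $\chi$ does not depend on $x$, as it is determined by its values on~$U$.
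\ep

\bp[Proof of Theorem~\ref{tmain}, {\rm(ii)}$\Rightarrow${\rm(iv)}]
Let $\alpha$ be the isomorphism. Elements of $A^\dagger_X$ are triangular with respect to the order on $\ZZ$, so $A_X^\dagger\cap(A_X^\dagger)^*=C(Y)$. Thus there is a homeomorphism $h\colon Y\to Y'$ with $\alpha(f)\circ h=f$ for $f\in C(Y)$.

For $a\in\ZZ$ write $\alpha(\mu_a)=\sum_b\mu_bf_b$. As $\alpha$ commutes with $\sigma$, only cycles with $N(b)=N(a)$ occur. Apply $\alpha$ to $\mu_a^*f\mu_a$ and take the diagonal part of the result. We get
$$
\alpha(f)(h(a+y))=\sum_b|f_b(h(y))|^2\,\alpha(f)(b+h(y))\quad\text{for all}\ \ f\in C(Y),\ y\in Y.
$$
Hence $h(a+y)=b+h(y)$ for some $b$ of norm $N(a)$. By symmetry, $h(\ZZ+y)=\ZZ'+h(y)$.

Put $y'=h(0)$. The set $\ZZ'+y'$ is dense, so all multiplicities of $y'$ are finite and the map $b\mapsto b+y'$ is injective. The formula $h(z)=\Phi(z)+y'$ therefore defines a norm-preserving order isomorphism $\Phi\colon\ZZ\to\ZZ'$. It is additive and comes from a bijection $|X|\to|X'|$. Indeed, the multiples of points are the cycles whose predecessors form a chain, and every cycle is the supremum of such multiples.

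For $\chi'\in\hat G_{K'}$ put $f'=\chi'_{U_{\chi'}}$. On $\ZZ$ we have $\alpha^{-1}(f')=f'(y')\,f'\circ\Phi$, so $f'(y')\ne0$ and $f'\circ\Phi\in C(Y)$. Lemma~\ref{lmult} gives $\chi\in\hat G_K$ with $\chi'(\Phi x)\in\{0,\chi(x)\}$ for all $x$. In the same way $\chi$ gives $\chi''\in\hat G_{K'}$ with $\chi(x)\in\{0,\chi''(\Phi x)\}$. Then $\chi''$ agrees with $\chi'$ on $U_{\chi'}$, so $\chi''=\chi'$ and $\chi'(\Phi x)=\chi(x)$ for all $x$. The resulting bijection $\chi\mapsto\chi'$ is multiplicative, since characters are determined by their values on nonempty open sets.
\ep

\bigskip

\section{Restriction to curves}\label{scurves}

From now on we fix a pair $(\psi,\Phi)$ as in Theorem~\ref{tmain}(iv).

\begin{lemma}
The map $\Phi$ extends to a homeomorphism $X\to X'$ that preserves residue characteristics and maps $U_\chi$ onto $U_{\psi\chi}$.
\end{lemma}

\bp The complement of an affine neighborhood of $x\in|X|$ is a finite union of prime divisors. By Lemma~\ref{ldiv}(i) the sets $|U_\chi|=\{x\mid\chi(x)\ne0\}$ therefore generate the topology of $|X|$, and $\Phi$ is a homeomorphism $|X|\to|X'|$. It extends to all points, since these correspond to the irreducible closed subsets of $|X|$. A point has characteristic $p>0$ if and only if the norms of all its closed specializations are powers of $p$.
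\ep

By a curve in $X$ we mean an integral closed subscheme $C$ of dimension one and of positive characteristic $p$. If $C$ meets $U_\chi$, then $\chi$ restricts to a character $\chi|_C$ of the function field of $C$.

\begin{lemma}\label{llift}
Let $x$ be a regular closed point of a curve $C\subset X$, and $\eta$ a character of the function field of $C$, of order prime to $p$ and unramified at $x$. Then $\eta=\chi|_C$ for some $\chi\in\hat G_K$ of order prime to $p$ and unramified at $x$.
\end{lemma}

\bp Choose $n=p^m-1$ divisible by the order of $\eta$. Let $\zeta$ be a primitive complex $n$-th root of unity and $\pp$ a prime of $\Z[\zeta]$ over $p$. Its residue field $\F$ has $p^m$ elements, and reduction identifies $\langle\zeta\rangle$ with $\F^*$.

Put $R=\OO_{X,x}$ and $\bar R=\OO_{C,x}$. The Lang isogeny of the torus $P=\operatorname{Res}_{\F/\F_p}\mathbb G_m$ has kernel $\F^*$, and $H^1(\bar R,P)=\operatorname{Pic}(\bar R\otimes\F)=0$. So $\eta$, viewed as an $\F^*$-torsor, is the pull-back of this isogeny by an element $\bar f\in P(\bar R)=(\bar R\otimes\F)^*$. In other words, for almost all $y\in|C|$,
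\begin{equation}\label{elang}
\eta(y)=\operatorname{Norm}_{k(y)\otimes\F/\F}\bar f(y)=\prod_{w\in\Spec(k(y)\otimes\F)}\bar f(w)^{(N(w)-1)/n}.
\end{equation}

The ring $\bar R\otimes\F$ is a direct factor of $\bar R\otimes\Z[\zeta]$. Extend $\bar f$ by $1$ on the other factors. Units lift along surjections of semilocal rings, so we get a unit $f$ of $R\otimes\Z[\zeta]$. It is a unit on $V=U\times\Spec\Z[\zeta]$ for some neighborhood $U$ of $x$ on which $n$ is invertible. Let $\chi$ be the corestriction of the Kummer class of $f$ in $H^1(V,\langle\zeta\rangle)$ along the finite \'etale map $V\to U$. Then $\chi(y)$ is the product of the $n$-th power residue symbols of $f$ at the points of $V$ over $y$. For $y\in C$ this is the right hand side of~\eqref{elang}.
\ep

\begin{proposition}\label{pcurve}
Let $C\subset X$ be a curve, $\tilde C$ its normalization, and $C'=\Phi(C)$. Then there is a birational morphism $\tilde C\to C'$ which on points is the composition of $\tilde C\to C$ with $\Phi$.
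\end{proposition}

\bp Remove from $C$ a nonempty finite set, and from $C'$ its image, so that both curves become regular. The remaining closed points form the complements of nonempty finite sets $S$ and $S'$ of primes in the function fields $F$ and $F'$.

Let $\eta$ be a character of $F$ of order prime to $p$. Choose $x\notin S$ with $\eta(x)\ne0$ and a lift $\chi$ as in Lemma~\ref{llift}, and put $\eta'=(\psi\chi)|_{C'}$. Then $\eta'\circ\Phi$ agrees with $\eta$ at $x$ and at almost all other points. So $\eta'$ does not depend on the choices, and $\eta'(\Phi x)=\eta(x)$ for all $x\notin S$ with $\eta(x)\ne0$. The same construction applied to $\eta'$ returns $\eta$, hence $\eta'\circ\Phi=\eta$ everywhere outside $S$. By Theorem~\ref{tuchida} there is an isomorphism $F\cong F'$ inducing $\Phi$ outside $S$. Comparing values at almost all points, we see that it takes $\chi|_C$ to $(\psi\chi)|_{C'}$ for every $\chi$, of any order, for which the restriction is defined.

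Now let $w$ be a point of $\tilde C$ over an arbitrary $x\in|C|$, and $w'$ the corresponding prime of $F'$. Suppose $\OO_{C',\Phi x}\not\subset\OO_{w'}$. Lift the element given by Lemma~\ref{lquad} to the maximal ideal of $\OO_{X',\Phi x}$. We get a character $\psi\chi$ unramified at $\Phi x$ whose restriction to $C'$ is ramified at $w'$. But then $\chi$ is unramified at $x$, while $\chi|_C$ is ramified at $w$, which is absurd. Hence $\OO_{w'}$ contains the one-dimensional local ring $\OO_{C',\Phi x}$, and so dominates it. This means that the birational map $\tilde C\dashrightarrow C'$ is defined at $w$ and takes $w$ to $\Phi x$.
\ep

\bigskip

\section{Families of curves}\label{sfamilies}

It remains to assemble the morphisms of Proposition~\ref{pcurve} into one. We first shrink $X'$ so that it admits few maps from curves. Take an affine open set $V'\subset X'$ and a minimal set $g_1,\dots,g_m$ of generators of the ring $\OO(V')$, so that $V'$ is closed in $\A^m_\Z$. By minimality the functions
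\begin{equation}\label{eunits}
g_i,\quad 1-g_i,\quad g_i+g_j,\quad 1-g_i-g_j\qquad(i\ne j)
\end{equation}
are nonzero. Choose a nonempty affine open set $U\subset X$ such that $\Phi(U)\subset V'$ and the functions~\eqref{eunits} are invertible on $\Phi(U)$.

Let $k$ be the algebraic closure of the prime field in $K$. Let $B$ be $\Spec k$ if $k$ is finite, and the spectrum of the ring of integers of $k$ otherwise. The variety $U_k$ is geometrically integral, of dimension $n\ge1$, and we may assume that it is smooth. Embed $U$ into an affine space over $B$. Let $T$ be the space of $(n-1)$-tuples of affine linear forms over $B$, and $\CC\subset U\times_BT$ their common zero locus. For $n=1$ this means that $T=B$ and $\CC=U$.

We use Bertini's theorem in the following form~\cite[Th\'eor\`eme~6.3]{Jou}. If $Z$ is an irreducible smooth variety of dimension $n$ over $\bar k$ with an unramified morphism to an affine space, then the preimage of the generic affine subspace of codimension $n-1$ is a smooth geometrically irreducible curve. In particular, the geometric generic fiber of $\CC\to T$ is a smooth irreducible curve. Denote its function field by $\bar M$. Then
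\begin{equation}\label{ebertini}
K\bar k\ \text{ is separably closed in }\ \bar M.
\end{equation}
Indeed, a finite separable extension of $K\bar k$ inside $\bar M$ defines a connected \'etale cover of an open subset of $U_{\bar k}$. Its restriction to the geometric generic curve is irreducible and has a section, so the degree is one.

Replace $T$ by an integral scheme of finite type that is dominant and generically finite over it, and $\CC$ by its pull-back. This does not change $\bar M$. We can arrange that $\CC$ is the complement of disjoint sections $s_1,\dots,s_l$ in a smooth projective family of geometrically connected curves of some genus $\gamma$. Then $\CC$ is integral and the projection $\pi\colon\CC\to U$ is dominant.

For $t\in|T|$ the closure of the image of the fiber $C_t$ is a curve in $X$, and the function field of $C_t$ is a constant extension of the function field of this curve. Proposition~\ref{pcurve} gives a morphism
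$$
f_t\colon C_t\to V'
$$
which equals $\Phi\circ\pi$ on points, and such that the $f_t^*g_i$ generate the function field of $C_t$ over $k(t)$.

\begin{lemma}\label{lfinite}
After $T$ is replaced by a nonempty open subset, there are finitely many morphisms $H_j\colon\CC\to V'$ such that the sets $T_j=\{t\in|T|:f_t=H_j|_{C_t}\}$ are dense in $T$ and cover $|T|$.
\end{lemma}

\bp Call a function $h$ on $C_t$ special if $dh\ne0$ and both $h$ and $1-h$ are invertible. The Riemann-Hurwitz formula, applied to the fibers of $h$ over $0$, $1$ and $\infty$, gives $\deg h\le2\gamma-2+l$. So the divisors of $h$ and $1-h$ have the form $\sum_ia_is_i(t)$, with $a$ in a finite subset of $\Z^l$ independent of~$t$.

For each such $a$ the set of $t$ for which $\sum_ia_is_i(t)$ is principal is closed, by semicontinuity. Shrinking $T$, we may assume that either this set is empty, or $\sum_ia_is_i$ is the divisor of a unit $u_a$ on $\CC$. A special function then has the form $\lambda u_a|_{C_t}$, where
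\begin{equation}\label{elinear}
\lambda u_a+\mu u_b=1\quad\text{on}\ \ C_t
\end{equation}
for some $b\ne a$ and $\lambda,\mu\in k(t)$. The functions $1$, $u_a$ and $u_b$ are sections of a vector bundle on~$T$, namely the direct image of $\OO(e\sum_is_i)$ for large $e$, and the last two are linearly independent in every fiber. Shrinking $T$ again, we may therefore assume that for every pair $(a,b)$ either \eqref{elinear} is solvable for no $t$, or its unique solution is given by regular functions $\lambda$ and $\mu$ on $T$. Thus all special functions are restrictions of elements of one finite subset of $\OO(\CC)$.

For every $t$ some $f_t^*g_i$ has nonzero differential, and so is special. For $j\ne i$ one of the functions $f_t^*g_j$ and $f_t^*(g_i+g_j)$ is then special as well. Hence every coordinate of $f_t$ is a special function or a difference of two of them. This gives finitely many morphisms $H_j\colon\CC\to\A^m_\Z$ such that the sets $T_j$ cover $|T|$. Remove from $T$ the closures of those $T_j$ that are not dense. The remaining $H_j$ map dense subsets of $\CC$ into $V'$, so they factor through $V'$.
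\ep

\begin{lemma}\label{lembed}
There are a finite Galois extension $k_1/k$ and an embedding $\iota\colon K'\to Kk_1$ such that, for every $\chi\in\hat G_K$, the character $\chi$ and the pull-back of $\psi\chi$ by $\iota$ become equal over $K\bar k$.
\end{lemma}

\bp We claim that for some $j$ all coordinates of $H_j$ are algebraic over $K$. Otherwise choose for each $j$ a transcendental coordinate $h_j$. The morphisms $(\pi,h_j)\colon\CC\to\A^1_U$ are dominant, hence flat on a common nonempty open subset. Let $Z$ be a nonempty fiber of this subset over a point $x\in|U|$. The maps $h_j\colon Z\to\A^1_{k(x)}$ are open, so preimages of finite sets of closed points are closed and nowhere dense. On the other hand, every closed point $z\in Z$ satisfies $H_j(z)=\Phi x$ for some~$j$, so finitely many such preimages cover $|Z|$. This contradiction proves the claim.

Fix such a $j$ and put $H=H_j$. In positive characteristic compose $H$ with a power of the Frobenius map of $V'$, so that the coordinates become separable over $K$. This does not change $H$ on points. Thus $H=\Phi\circ\pi$ on the dense set $\bigcup_{t\in T_j}C_t$, and in particular $H$ is dominant. By \eqref{ebertini} it defines an embedding $\iota\colon K'\to K\bar k$, whose image lies in some $Kk_1$.

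For $\chi\in\hat G_K$ consider the character $H^*(\psi\chi)\cdot\pi^*\chi^{-1}$ on the open set $W=\pi^{-1}(U_\chi)\cap H^{-1}(U_{\psi\chi})$. Since $\Phi$ preserves norms, its value at every closed point of $W\cap C_t$, $t\in T_j$, is $1$. By the Chebotarev theorem the corresponding cyclic cover of $W$ splits completely over all these fibers. The number of irreducible components of the geometric fibers of a morphism of finite type is generically constant~\cite[9.7.8]{EGA}. As $T_j$ is dense, the cover splits over the geometric generic fiber too. So the two characters become equal over $\bar M$, and by \eqref{ebertini} already over $K\bar k$.
\ep

\begin{lemma}\label{ldescent}
We have $\iota(K')\subset K$, and the rational map $X\dashrightarrow X'$ defined by $\iota$ coincides with $\Phi$ on the closed points of a nonempty open set.
\end{lemma}

\bp Choose a nonempty open set $V\subset X$ such that its normalization $V_1$ in $Kk_1$ is \'etale over it and $\iota$ defines a morphism $f\colon V_1\to V'$. Let $z\in|V_1|$ lie over $x$. We first show that $f(z)=\Phi x$.

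Suppose not. By Lemma~\ref{ldiv}(ii) there is a prime divisor $E'$ containing $\Phi x$ but not $f(z)$. We can take its generic point to have the same characteristic as $K'$, since this excludes only finitely many divisors through $\Phi x$. By Lemma~\ref{ldiv}(i) there is a character $\psi\chi$ unramified at $f(z)$ and ramified along $E'$. Then $\chi$ is ramified along the prime divisor $E=\Phi^{-1}(E')\ni x$. Let $E_1\ni z$ be a prime divisor of $V_1$ over $E$. The character $f^*(\psi\chi)$ is unramified at $z$, hence along $E_1$. Constant extensions are also unramified along $E_1$, by the condition on the characteristic. By Lemma~\ref{lembed} the pull-back of $\chi$ to $V_1$ is therefore unramified along $E_1$. As $V_1\to V$ is \'etale, this is a contradiction.

Now take $\tau\in\Gal(V_1/V)$ and a point $z$ with Frobenius element $\tau$. The value of $f^*g_i$ at $z$ lies in the image of $k(\Phi x)$, which is the subfield of $k(z)$ with $N(x)$ elements. Hence $\tau(f^*g_i)-f^*g_i$ vanishes at $z$. Such points $z$ are dense by the Chebotarev theorem. Thus every $f^*g_i$ is Galois invariant, and $f$ descends to $V$.
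\ep

\bp[Proof of Theorem~\ref{tmain}, {\rm(iv)}$\Rightarrow${\rm(i)}]
The dominant morphism $f\colon V\to X'$ of Lemma~\ref{ldescent} is injective on closed points and induces isomorphisms of their residue fields. Its geometric fibers over closed points therefore have at most one point, so the extension $K/\iota(K')$ is finite and purely inseparable. Comparing values on an open set, we also get $f^*(\psi\chi)=\chi$ for all $\chi$. We may thus identify the perfect closures of $K$ and $K'$ so that $\psi$ becomes the identity map.

Let $E$ be any prime divisor of $X$ and $E'=\Phi(E)$. The valuation of $E'$ and the restriction to $K'$ of the valuation of $E$ have the same unramified characters. By Lemma~\ref{lquad}, applied to the local ring of $E'$, they are equivalent. By normality, the local ring of $X^\perf$ at a point $\xi$ consists of the elements of the perfect closure of $K$ that have nonnegative valuation along every prime divisor through $\xi$. It therefore coincides with the local ring of $X'^\perf$ at $\Phi\xi$. Hence $\Phi$ is the underlying map of an isomorphism $X^\perf\cong X'^\perf$, and this isomorphism induces $\psi$.
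\ep

\bigskip

\appendix

\section{A tame version of Uchida's lemma}

As in the main text, a character of a global field is regarded as a function on primes that vanishes at the ramified ones.

\begin{theorem}\label{tuchida}
Let $F$ and $F'$ be global function fields of characteristic $p$, let $S$ and $S'$ be nonempty finite sets of their primes, and let $\Phi\colon S^c\to S'^c$ be a norm-preserving bijection. Assume that $\Phi$ identifies the two sets of functions defined by the characters of order prime to $p$. Then $\Phi$ is induced by an isomorphism $F\cong F'$.
\end{theorem}

All degrees will be taken over $\F_p$. For a nonempty finite set $\Sigma$ of primes, let $\D_\Sigma$ be the group of divisors supported outside $\Sigma$, and $P_\Sigma$ the subgroup of divisors of functions that take the value $1$ at every prime of $\Sigma$.

\begin{lemma}\label{lsimple}
Given nonzero elements $a_\pp$ of the completions $F_\pp$, $\pp\in\Sigma$, there is $u\in F^*$ such that $u/a_\pp$ takes the value $1$ at $\pp$ for all $\pp\in\Sigma$, and all zeros of $u$ outside $\Sigma$ are simple.
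\end{lemma}

\bp Weak approximation gives $u_0$ satisfying the first condition. Let $D$ be the part of its divisor outside $\Sigma$, and fix a prime $\rr\notin\Sigma$. By class field theory $\D_\Sigma/(P_\Sigma+\Z\rr)$ is the Galois group of a finite extension. By the Chebotarev theorem the class of $D$ contains primes $\qq$ of arbitrarily large degree. Then $\qq=D+j\rr+\dv w$, with $j>0$ and $w=1$ on $\Sigma$, and we take $u=u_0w$.
\ep

\bp[Proof of Theorem~\ref{tuchida}]
For $\Sigma\supset S$, the characters of order prime to $p$ unramified outside $\Sigma$ are the characters of such order of $\D_\Sigma/P_\Sigma$, which is the product of $\Z$ and a finite group. Their common kernel is the $p$-primary torsion subgroup. So $\Phi$ maps $P_\Sigma\otimes\Z[1/p]$ onto the corresponding group for $F'$.

Let $H\subset F^*$ be the group of functions equal to $1$ on $S$, and $\tilde H$ the group of their $p$-power roots in the perfect closure of $F$. The divisor map identifies $\tilde H$ with $P_S\otimes\Z[1/p]$. Taking $\Sigma=S$ and $\Sigma=S\cup\{\pp\}$, we get an isomorphism $\theta\colon\tilde H\to\tilde H'$ such that, for $\pp\notin S$,
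\begin{equation}\label{etheta}
\dv\theta f=\Phi(\dv f),\qquad f(\pp)=1\iff(\theta f)(\Phi\pp)=1.
\end{equation}
For $f\ne1$ let $\delta(f)$ be the degree of the divisor of poles, and $z(f)$ the sum of the degrees of the primes $\pp\notin S$ with $f(\pp)=1$. Both numbers are preserved by $\theta$. For $f\in H\setminus\{1\}$ we have
\begin{equation}\label{ezeros}
z(f)+\deg S\le\delta(f),
\end{equation}
with equality if and only if all zeros of $1-f$ are simple.

Let us show that $\theta(H)=H'$. For $f\in H\setminus\{1\}$ write $\theta f=g^{p^{-e}}$, where $e\in\Z$ and $g\in H'$ is not a $p$-th power in $F'$, so that $dg\ne0$. Let $n\ge1$ be prime to $p$. At a zero of $g^n-1$ of order $j$ the differential $dg$ has order at least $j-1$. Hence, for a constant $c$ independent of $n$,
$$
np^e\delta(f)-c=n\delta(g)-c\le z(g^n)=z(f^n)\le n\delta(f).
$$
Thus $e\le0$ and $\theta f\in H'$. By symmetry $\theta(H)=H'$.

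By Lemma~\ref{lsimple} there are functions $u$ that vanish on $S$ and have only simple zeros. For such~$u$ the function $1-u\in H$ gives equality in \eqref{ezeros}. Applying the inequality to $\theta(1-u)$, we get $\deg S'\le\deg S$. By symmetry the degrees are equal, and so $u'=1-\theta(1-u)$ also has only simple zeros. Regarding $S$ and $S'$ as reduced divisors, we conclude from \eqref{etheta} that
\begin{equation}\label{ediv}
\dv u'-S'=\Phi(\dv u-S).
\end{equation}

By \eqref{etheta} and weak approximation, for every $\pp\notin S$ the map $\theta$ induces a multiplicative bijection $\theta_\pp\colon k(\pp)\to k(\Phi\pp)$, with $\theta_\pp(0)=0$. We claim that it is additive. Take $a\in k(\pp)\setminus\{0,1\}$ and another prime $\qq\notin S$. By Lemma~\ref{lsimple} there are functions $u$ and $w$ as in the previous paragraph with
$$
u/w\in H,\qquad u(\pp)=1-a,\qquad w(\pp)=u(\qq)=w(\qq)=1.
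$$
By \eqref{ediv} the functions $\theta(u/w)$ and $u'/w'$ have the same divisor. Both take the value $1$ at $\Phi\qq$, so they coincide. Evaluating at $\Phi\pp$, we get $\theta_\pp(1-a)=1-\theta_\pp(a)$. This also holds for $a=0,1$, and together with multiplicativity it proves the claim.

A sum $\sum_in_if_i$, with $n_i\in\Z$ and $f_i\in H$, is zero if and only if it vanishes at almost all primes. By the claim this happens if and only if $\sum_in_i\theta f_i=0$. So $\theta$ extends to an isomorphism between the rings spanned by $H$ and $H'$. These rings contain all functions vanishing on $S$ and $S'$, respectively, so their fraction fields are $F$ and $F'$. Finally, a prime $\pp\notin S$ is the only common zero of the elements of $H$ that vanish at it. By \eqref{etheta} the isomorphism $F\cong F'$ therefore takes $\pp$ to $\Phi\pp$.
\ep

\end{document}
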